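# Self-energy and optimal shape of a strong anisotropic impurity in a dipolar Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a static ellipsoidal impurity in a uniform three-dimensional dipolar condensate, for any dipolar strength below collapse. We solve the Thomas-Fermi problem exactly for every strength and orientation of a repulsive impurity, including impurities that expel the gas. The self-energy equals that of a contact gas with one renormalized coupling constant. We then turn to the full Gross-Pitaevskii equation. We prove that a large Gaussian impurity has its lowest self-energy exactly when its longest axis is parallel to the dipoles, under a size condition that does not involve the height of the potential. At fixed volume, the optimal elongation is finite. For large sizes the optimal ellipsoid is aligned and asymptotically a prolate spheroid. Its aspect ratio grows as the 3/4 power of the size, with a logarithmic correction if the gas is not expelled.

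## I. Introduction

A dipolar condensate is easier to compress in some directions than in others [1]. The energy needed to immerse an object in it therefore depends on the shape and orientation of the object. Shukla, Volosniev, and Armstrong [2] studied this dependence for a static potential. Their simulations of a trapped gas showed that a repulsive prolate impurity aligned with the dipoles has the smallest self-energy. They explained this with a Thomas-Fermi (TF) calculation, expanded to first order in the dipolar interaction. They also pointed out that their TF density becomes negative for strong impurities and close to collapse.

Other work on impurities in dipolar condensates includes weak-coupling polaron theories [3–5] and simulations in two dimensions [6]. Analytical strong-coupling results are available for a non-dipolar bath [7]. The dipolar TF problem is exactly solvable in a harmonic trap without an impurity [8], and voids in shell traps have been analyzed with multipole expansions [9]. We are not aware of a nonperturbative derivation of the alignment effect, or of a determination of the optimal shape.

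Here we supply both for a uniform gas. Two known ideas enter. The first is the uniformity of the field inside an ellipsoidal inclusion [10,11]. The second is the decomposition of anisotropic potentials into plane waves, which has been used to find ellipsoidal minimizers of nonlocal energies [12–14]. The competition that fixes the optimal elongation is analogous to that between stray-field and wall energies in needle-shaped magnetic domains [15].

Section II introduces the model and an inequality that compares orientations. Section III solves the TF problem. Section IV treats orientation and shape in the full Gross-Pitaevskii equation (GPE), and connects the results to wide traps. Section V concludes. Three appendices contain the longer derivations.

## II. Formalism

*Energy functional.* The gas has density $n_0$ far from the impurity, contact coupling $g$, and chemical potential $\mu=gn_0$. We measure lengths in units of $\xi=\hbar/\sqrt{m\mu}$, densities in $n_0$, potentials in $\mu$, and self-energies in $\mu n_0\xi^3$. The dipoles point along the unit vector $\mathbf e$, and their relative strength satisfies $0<\varepsilon_{dd}<1$. In momentum space, the total boson-boson interaction is

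$$
W(\mathbf k)=\alpha+\gamma(\mathbf e\cdot\hat{\mathbf k})^2,\qquad \alpha=1-\varepsilon_{dd},\quad \gamma=3\varepsilon_{dd}. \tag{1}
$$

Thus $\alpha\le W\le\beta$, where $\beta=\alpha+\gamma<3$. We also write $W$ for the corresponding operator, and set $K=W^{-1}$. Brackets and norms refer to $L^2(\mathbb R^3)$.

Let $\rho=\psi^2$ be the density and $h=1-\rho$ the depletion. As in Ref. [2], the self-energy $E$ is defined at fixed chemical potential. It is the minimum of

$$
\mathcal E[\rho]=Q[\rho]+\tfrac12\langle h,Wh\rangle,\qquad Q[\rho]=\int\left(\tfrac12|\nabla\psi|^2+V\rho\right)d\mathbf r, \tag{2}
$$

over $\psi\ge0$ with $h,\nabla\psi\in L^2$. A nonconstant phase only raises the energy. The impurity potential $V$ is bounded and integrable. The corresponding GPE is $-\frac12\nabla^2\psi+(V-Wh)\psi=0$.

*Ground state.* We have $\int V\rho=\int V-\langle V,h\rangle$ and $|\psi-1|\le|h|$. Along a minimizing sequence, $h$ is therefore bounded in $L^2$ and $\psi-1$ in $H^1$. Weak lower semicontinuity gives a minimizer. It is unique by the usual argument [16]: $Q$ is convex in $\rho$, and the interaction term is strictly convex.

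*Comparing orientations.* We keep the impurity fixed and rotate $\mathbf e$. Let $\rho'=1-h'$ be the ground state for polarization $\mathbf e'$, and put $F=W_{\mathbf e'}h'$. Moving from $\rho'$ toward any other density $\rho$ cannot lower the energy. Convexity of $Q$ then gives

$$Q[\rho]+\langle F,h\rangle\ge Q[\rho']+\langle F,h'\rangle .$$

Completing the square gives $\frac12\langle h,W_{\mathbf e}h\rangle\ge\langle F,h\rangle-\frac12\langle F,K_{\mathbf e}F\rangle$. Together these imply

$$
E(\mathbf e)-E(\mathbf e')\ge\tfrac12\langle F,(K_{\mathbf e'}-K_{\mathbf e})F\rangle . \tag{3}
$$

The ground state at one orientation thus bounds the energy at all others.

*The impurity.* In its principal axes, the potential is

$$
V(\mathbf r)=v(|\mathbf x|),\qquad x_i=r_i/a_i,\qquad a_1\ge a_2\ge a_3, \tag{4}
$$

with $v$ nonnegative and nonincreasing. We call a function of $|\mathbf x|$ *ellipsoidal*. The Gaussian impurity has $v=V_0e^{-x^2}$. We define

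$$\ell=(a_1a_2a_3)^{1/3},\qquad s=a_1^{-2}+a_2^{-2}+a_3^{-2}.$$

The unit vector along the first axis is $\mathbf u$, and $\theta\in[0,\pi/2]$ is the angle between this axis and the dipoles. If $a_1=a_2$, we choose the axes so that the component $e_2$ vanishes.

## III. Thomas-Fermi limit

*Exact solution.* We drop the gradient term in Eq. (2) but keep the constraint $\rho\ge0$. This constraint makes the problem nonlinear. Define

$$
\kappa=\int\frac{d\boldsymbol\omega}{4\pi}\,K(\mathbf k_\omega),\qquad \mathbf k_\omega=\Big(\frac{\omega_1}{a_1},\frac{\omega_2}{a_2},\frac{\omega_3}{a_3}\Big), \tag{5}
$$

where $\boldsymbol\omega$ runs over the unit sphere. For every potential (4), the TF density and self-energy are

$$
\rho_{\rm TF}=1-Kf,\qquad E_{\rm TF}=\int\Big(f-\frac\kappa2f^2\Big)d\mathbf r,\qquad f=\min(V,1/\kappa). \tag{6}
$$

The density is the linear response to a truncated potential. The energy is that of a non-dipolar gas of density $n_0$ with coupling $g/\kappa$.

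To prove this, first take a smooth, compactly supported ellipsoidal function $f$. Its Fourier transform $\tilde f(p)$ with respect to $\mathbf x$ is radial, and

$$tf(t)=\frac1{2\pi^2}\int_0^\infty\tilde f(p)\sin(pt)\,p\,dp .$$

The symbol $K$ is even and depends only on direction. The radial momentum integral in $Kf$ is therefore the $t$-derivative of this expression:

$$
(Kf)(\mathbf x)=\int\frac{d\boldsymbol\omega}{4\pi}\,K(\mathbf k_\omega)\,\big[f(t)+tf'(t)\big]_{t=|\boldsymbol\omega\cdot\mathbf x|}. \tag{7}
$$

If $f$ is nonincreasing, the bracket is at most $\sup f$. Since $K>0$, it follows that $Kf\le\kappa\sup f$ everywhere. If $f$ is also constant for $|\mathbf x|<R$, equality holds there.

Both statements extend, almost everywhere, to the function $f$ in Eq. (6). To see this, truncate $f$, convolve it with a radially decreasing mollifier in $\mathbf x$, and pass to the $L^2$ limit. Hence $\rho_{\rm TF}\ge0$, and $\rho_{\rm TF}=0$ on the ellipsoid where $V>f$.

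Parseval's identity gives $\langle f_1,Kf_2\rangle=\kappa\langle f_1,f_2\rangle$ for ellipsoidal functions. Completing the square in the full functional (2), we obtain

$$
\mathcal E[\rho]-E_{\rm TF}=\tfrac12\|\nabla\psi\|^2+\int(V-f)\rho\,d\mathbf r+\tfrac12\langle\rho-\rho_{\rm TF},W(\rho-\rho_{\rm TF})\rangle . \tag{8}
$$

The last two terms are nonnegative, and their sum vanishes exactly for $\rho=\rho_{\rm TF}$. This proves Eq. (6).

*Self-energy and dressing cloud.* For the Gaussian, let $t=\kappa V_0$ and $R=\sqrt{\max(0,\ln t)}$. Then

$$
E_{\rm TF}=\frac{\ell^3}{\kappa}\left[\frac{2\pi}3R^3+\frac{3\pi}2R+\pi^{3/2}\Big(t\operatorname{erfc}R-\frac{t^2}{2^{5/2}}\operatorname{erfc}(\sqrt2R)\Big)\right]. \tag{9}
$$

For $t\le1$ this is the TF energy of Ref. [2]. A cavity opens at $t=1$.

The average of $Kf$ over any shell of fixed $|\mathbf x|$ is $\kappa f$. The excess number of bosons, counted in a large ellipsoid similar to the impurity, is therefore

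$$\delta N=-n_0\xi^3\int\min(\kappa V,1)\,d\mathbf r .$$

For a sphere, $\kappa=\arctan\sqrt{\gamma/\alpha}\,/\sqrt{\alpha\gamma}$, and we recover the formula of Ref. [2] when $t\le1$. Near collapse, that formula diverges as $(1-\varepsilon_{dd})^{-1/2}$. With the constraint, the TF result for a Gaussian grows only as $|\ln(1-\varepsilon_{dd})|^{3/2}$.

*Dependence on orientation.* Equation (6) gives $\partial E_{\rm TF}/\partial\kappa=-\frac12\|f\|^2$. The best orientation thus maximizes $\kappa$, whatever the profile and strength. In App. A we derive

$$
\kappa=\frac1\alpha-\frac{\gamma}{\alpha^2}\mathcal N,\qquad 
\mathcal N=\frac12\int_0^\infty\frac{w(\tau)\,z(\tau)}{[1+\gamma z(\tau)/\alpha]^{3/2}}\frac{d\tau}\tau, \tag{10}
$$

where

$$w=\prod_i(1+\tau/a_i^2)^{-1/2},\qquad z=\sum_ie_i^2z_i,\qquad z_i=\frac{\tau}{a_i^2+\tau}.$$

For $\gamma\to0$, $\mathcal N$ is the classical demagnetizing factor [10]. For every nonspherical ellipsoid, we also prove

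$$
\mathcal N(\mathbf e)-\mathcal N(\mathbf u)\ge D\sin^2\theta,\qquad 
D=\frac15\Big(\frac\alpha\beta\Big)^{3/2}\min_{i:\,a_i<a_1}\frac{a_3}{a_i}\Big(1-\frac{a_i^2}{a_1^2}\Big). \tag{11}
$$

The TF self-energy is therefore lowest exactly when a longest axis is parallel to the dipoles. For spheroids it increases strictly with $\theta$ (App. B).

## IV. Full Gross-Pitaevskii equation

From now on the impurity is Gaussian, with $V_0>0$ unless stated otherwise.

### A. Accuracy of the Thomas-Fermi energy

For $s\le1/8$, and for every $V_0$ and orientation,

$$
0\le E-E_{\rm TF}\le\alpha^{-2}s^{2/3}\|f\|^2 . \tag{12}
$$

The lower bound follows from Eq. (8). For the upper bound, integrate by parts:

$$\int f^2d\mathbf x=-\frac13\int\mathbf x\cdot\nabla_{\!x}f^2\,d\mathbf x=\frac43\int_{|\mathbf x|>R}x^2f^2d\mathbf x=\frac13\int|\nabla_{\!x}f|^2d\mathbf x .$$

In the original coordinates this says $\|\nabla f\|^2=s\|f\|^2$, for any $V_0$.

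Now take the trial state $\psi=\Phi(\rho_{\rm TF})$, where

$$\Phi(\rho)=\min(\sqrt\rho,\ \rho/\sqrt\eta),\qquad \eta=s^{1/3}\le\tfrac12 .$$

It vanishes in the cavity, so the middle term of Eq. (8) is zero. It also satisfies $|\nabla\psi|^2\le|\nabla Kf|^2/\eta$.

The difference $\rho_{\rm TF}-\psi^2$ lies between $0$ and $\eta/4$, and vanishes unless $Kf>1/2$. Hence $|\psi^2-\rho_{\rm TF}|\le\eta|Kf|/2$. Using $K\le1/\alpha$ in Eq. (8), we find

$$E-E_{\rm TF}\le\Big(\frac{s}{2\eta}+\frac{\beta\eta^2}{8}\Big)\frac{\|f\|^2}{\alpha^2},$$

which implies Eq. (12).

### B. Orientation of the impurity

*Arbitrary strength.* An estimate of energies locates the best orientation only approximately. Equation (3) fixes it exactly. For every nonspherical Gaussian impurity and every $V_0>0$,

$$
E(\mathbf e)-E(\mathbf u)\ge\frac{\gamma D}{4\alpha^2}\|f\|^2\sin^2\theta
\qquad\text{if}\qquad s\le\Big(\frac{\alpha D}{5\sqrt{2\beta}}\Big)^3 . \tag{13}
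$$

Here $f$ is evaluated at $\mathbf e=\mathbf u$. The condition requires the impurity to be large compared with $\xi$, and it does not contain $V_0$.

To prove Eq. (13), let $F=W_{\mathbf u}h$ be the mean field of the exact aligned ground state. Since $F-f=W_{\mathbf u}(\rho_{\rm TF}-\rho)$, Eqs. (8) and (12) give

$$\|F-f\|^2\le2\beta(E-E_{\rm TF})\le\delta^2\|f\|^2,\qquad \delta=\frac{\sqrt{2\beta}}{\alpha}s^{1/3}\le\frac D5 .$$

By uniqueness of the ground state, $F$ is even in $r_1$. In Eq. (3) we may therefore replace $K_{\mathbf e}$ by its average $K^{\rm sym}_{\mathbf e}$ over $k_1\to-k_1$. Appendix A shows that $M=K_{\mathbf u}-K_{\mathbf e}^{\rm sym}$ satisfies

$$
|M(\mathbf k)|\le\gamma\alpha^{-2}\sin^2\theta . \tag{14}
$$

The error made by replacing $F$ with $f$ thus vanishes at $\theta=0$ as fast as the main term. By Eqs. (10) and (11), the main term is

$$\langle f,Mf\rangle=[\kappa(\mathbf u)-\kappa(\mathbf e)]\|f\|^2\ge\gamma\alpha^{-2}D\|f\|^2\sin^2\theta .$$

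Consequently,

$$E(\mathbf e)-E(\mathbf u)\ge\tfrac12\langle F,MF\rangle\ge\frac{\gamma}{2\alpha^2}\,(D-2\delta-\delta^2)\,\|f\|^2\sin^2\theta .$$

Since $\delta\le D/5$ and $D\le1/5$, we have $2\delta+\delta^2\le D/2$. This proves Eq. (13).

*Arbitrary size.* For weak impurities no size condition is needed. Fix any prolate or oblate Gaussian. There are constants $c,V_*>0$, depending on the $a_i$ and $\varepsilon_{dd}$, such that

$$
\frac{dE}{d\theta}\ge cV_0^2\sin2\theta\qquad\text{for } |V_0|\le V_* . \tag{15}
$$

This holds for both signs of $V_0$ and is derived in App. B.

### C. Optimal deformation

*The optimum is finite.* We now fix $V_0>0$ and $\ell$, and minimize $E$ over all semiaxes and orientations. The quantities $\int V$ and $\|V\|$ are then fixed.

Write $\psi=1+\phi$. Using $\rho\ge1+2\phi$ and $h^2\ge\phi^2$ in Eq. (2), and minimizing over $\phi$, we obtain

$$
\int V d\mathbf r-2\langle V,(\alpha-\nabla^2)^{-1}V\rangle\le E<\int Vd\mathbf r . \tag{16}
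$$

The upper bound is strict because $\psi=1$ does not solve the GPE.

The scalar product in Eq. (16) equals $\|V\|^2$ times the mean of $(\alpha+\sum_i p_i^2/a_i^2)^{-1}$ over independent standard normal variables $p_i$. It tends to zero as $a_3\to0$. Every degenerating ellipsoid, including an aligned needle, therefore approaches the *supremum* $\int V$ of the self-energy.

Ground states obey $\|h\|^2\le2\int V/\alpha$, so $E$ is continuous under changes of $V$ in $L^2$ and of $\mathbf e$. At fixed $\ell$, shapes with $a_3$ bounded below form a compact set. The minimum is thus attained at a finite deformation. The decrease of the self-energy with elongation, seen in a trap in Ref. [2], cannot continue indefinitely in a uniform gas.

*Large impurities.* Let $\lambda=a_1/\sqrt{a_2a_3}$, and fix $\varepsilon_{dd}$ and $V_0\ne\alpha$. For all sufficiently large $\ell$, every optimal ellipsoid has $\theta=0$. As $\ell\to\infty$,

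$$
\frac{a_2}{a_3}\to1,\qquad 
\lambda=[1+o(1)]\,\ell^{3/4}\times
\begin{cases}
\left(\dfrac{9A\ln\ell}{8B}\right)^{3/8}, & V_0<\alpha,\\[3mm]
\left(\dfrac{3A}{4B}\right)^{3/8}, & V_0>\alpha .
\end{cases} \tag{17}
$$

The constants are

$$
A=\frac{\gamma}{2\alpha^2}\int\min(V_0e^{-x^2},\alpha)^2d\mathbf x,\qquad
B=\begin{cases}\dfrac{V_0^2}{6\alpha}\displaystyle\int\frac{x^2e^{-2x^2}\,d\mathbf x}{\alpha-V_0e^{-x^2}}, & V_0<\alpha,\\[3mm]
\dfrac\pi9\ln^{3/2}\dfrac{V_0}\alpha, & V_0>\alpha .\end{cases} \tag{18}
$$

The two cases are separated by the height at which a long aligned impurity opens a cavity.

The exponent has a simple origin. Elongation reduces the dipolar cost, which is of order $\lambda^{-2}\ln\lambda$. It also narrows the impurity and raises the kinetic cost, which is of order $\lambda^{2/3}/\ell^2$. The edge of a cavity multiplies the kinetic cost by a logarithm, which cancels the dipolar logarithm in the balance. Appendix C proves Eq. (17) with matching upper and lower bounds.

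### D. Trapped system

Let $\psi_0>0$ be the ground state of a trapped gas without the impurity, and let $\rho_0=\psi_0^2$. Substitute $\psi=\psi_0\Theta$ and use the GPE for $\psi_0$. The self-energy at fixed chemical potential becomes the minimum of

$$
\int\rho_0\left(\tfrac12|\nabla\Theta|^2+V\Theta^2\right)d\mathbf r+\tfrac12\langle h,Wh\rangle,\qquad h=\rho_0(1-\Theta^2). \tag{19}
$$

Consider a sequence of widening traps for which $\rho_0$ is uniformly bounded and tends to $1$ locally uniformly. The minimum of Eq. (19) then tends to $E$.

The upper bound follows from trial functions with compactly supported $\Theta-1$, which are dense in $H^1$. For the lower bound, the minimizers have $h$ bounded in $L^2$ and $\Theta$ locally bounded in $H^1$. Weak lower semicontinuity applies along a subsequence.

The same argument works along any convergent sequence of orientations, so the convergence is uniform in $\mathbf e$. Under the conditions of Eq. (13), the optimal angle in such traps therefore tends to zero.

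## V. Conclusion and Outlook

We have solved the TF problem for a repulsive ellipsoidal impurity of any strength, for all $0<\varepsilon_{dd}<1$. With this solution we proved the alignment found numerically in Ref. [2] in the full GPE of a uniform gas. The proof covers large triaxial Gaussians of any height, and weak spheroids of any size. We also showed that the optimal elongation is finite, and found its asymptotic value.

All results are within mean-field theory, and the shape optimization is over Gaussian ellipsoids. The size condition in Eq. (13) is explicit but very conservative. Strong impurities with widths of a few healing lengths, such as those simulated in Ref. [2], are not covered by the alignment proofs. We have also not treated the borderline case $V_0=\alpha$ in Eq. (17).

*Other anisotropic media.* The proof of Eq. (6) uses only that $W(\mathbf k)$ is even, depends on direction alone, and lies between positive constants. It therefore applies to stable interactions without axial symmetry as well.

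## Appendix A: Derivation of Eqs. (10), (11), and (14)

*Equation (10).* Put $\nu=\gamma/\alpha$. Then

$$K=\frac1\alpha-\frac{\gamma}{\alpha^2}\,\frac{(\mathbf e\cdot\mathbf k)^2}{k^2+\nu(\mathbf e\cdot\mathbf k)^2}.$$

The average in Eq. (5) can be taken over a Gaussian vector $\mathbf k$ with covariance $S^{-1}$, where $S=\operatorname{diag}(a_i^2)$. Apply $1/b=\frac12\int_0^\infty e^{-\tau b/2}d\tau$ to the last denominator. The Gaussian integral gives

$$\mathcal N=\frac12\int_0^\infty\mathbf e\cdot S_\tau^{-1}\mathbf e\,\sqrt{\frac{\det S}{\det S_\tau}}\,d\tau,\qquad S_\tau=S+\tau(1+\nu\,\mathbf e\mathbf e^T).$$

The rank-one formulas are

$$\frac{\det S_\tau}{\det S}=\frac{1+\nu z}{w^{2}},\qquad \mathbf e\cdot S_\tau^{-1}\mathbf e=\frac{z}{\tau(1+\nu z)} .$$

Substituting them yields Eq. (10).

*Equation (11).* Jensen's inequality gives

$$\tau z'=\sum_ie_i^2z_i(1-z_i)\le z(1-z),$$

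with equality for $\mathbf e=\mathbf u$. Define

$$\Psi(z)=\int_0^z\frac{dy}{(1-y)(1+\nu y)^{3/2}} .$$

Then

$$2\mathcal N(\mathbf e)\ge\int_0^\infty w\,\frac{d\Psi(z)}{d\tau}\,d\tau=\int_0^\infty(-w')\Psi(z)\,d\tau,$$

again with equality for $\mathbf e=\mathbf u$. There are no boundary terms, since $\Psi(0)=0$ and $w\Psi=O(\tau^{-3/2}\ln\tau)$ at infinity.

Because $z\ge z_1$ and $1+\nu=\beta/\alpha$,

$$\Psi(z)-\Psi(z_1)\ge\Big(\frac\alpha\beta\Big)^{3/2}\frac{z-z_1}{1-z_1}=\Big(\frac\alpha\beta\Big)^{3/2}\sum_{i=2,3}e_i^2\Big(1-\frac{a_i^2}{a_1^2}\Big)z_i .$$

For $i=2,3$, we have $w\ge(a_3/a_i)(1+\tau/a_i^2)^{-3/2}$. Therefore

$$\int_0^\infty(-w')z_i\,d\tau=\int_0^\infty wz_i'\,d\tau\ge\frac{2a_3}{5a_i}.$$

Since $-w'>0$, the last three displays give Eq. (11).

*Equation (14).* Write $\mathbf e=\mathbf u\cos\theta+\mathbf n\sin\theta$ with a unit vector $\mathbf n\perp\mathbf u$. Set $b_1=\mathbf u\cdot\hat{\mathbf k}$ and $b_2=\mathbf n\cdot\hat{\mathbf k}$. The two reflected symbols and their mean are

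$$W_\pm=\alpha+\gamma(b_2\sin\theta\pm b_1\cos\theta)^2,\qquad W_0=\alpha+\gamma(b_1^2\cos^2\theta+b_2^2\sin^2\theta).$$

Direct algebra gives

$$-M=\frac{\gamma(b_1^2-b_2^2)\sin^2\theta}{W_0W_{\mathbf u}}+\frac{(2\gamma b_1b_2\sin\theta\cos\theta)^2}{W_0W_+W_-}.$$

In units of $\gamma\alpha^{-2}\sin^2\theta$, the first term lies in $[-b_2^2,b_1^2]$. The second lies in $[0,b_2^2]$, because $W_+W_-\ge\alpha W_0$ and $W_0^2\ge4\alpha\gamma b_1^2\cos^2\theta$. Equation (14) follows from $b_1^2+b_2^2\le1$.

## Appendix B: Monotonicity in the angle

For a spheroid we may take $\mathbf e=(\cos\theta,0,\sin\theta)$, with $a_1>a_3$. Consider

$$J(\theta)=\int G(\mathbf k)\chi(\mathbf k)\,d\mathbf k,\qquad G=e^{-\sum_ia_i^2k_i^2/2},$$

where $\chi$ is either $K$ or the static response $(W+k^2/4)^{-1}$.

Set $k_1=p\cos\varphi$ and $k_3=p\sin\varphi$. At fixed $p>0$ and $k_2$, the function $G$ is even and $\pi$-periodic in $\varphi$, with $\partial_\varphi G>0$ on $(0,\pi/2)$. The response is a function $\chi(\varphi-\theta)$. After integration by parts, each circle contributes to $J'(\theta)$ the amount

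$$2\int_0^{\pi/2}\partial_\varphi G\,[\chi(\varphi-\theta)-\chi(\varphi+\theta)]\,d\varphi .$$

The bracket equals

$$-\gamma\,\frac{p^2}{k^2}\sin2\varphi\,\sin2\theta\;\chi(\varphi-\theta)\chi(\varphi+\theta).$$

Since $\chi\ge(\beta+k^2/4)^{-1}$, it follows that $J'\le-c\sin2\theta$ for some $c>0$. For $\chi=K$, $J$ is a positive multiple of $\kappa$. This proves that $E_{\rm TF}$ increases strictly with $\theta$.

For the full GPE, put $\psi=1+\phi$:

$$-\tfrac12\nabla^2\phi+(1+\phi)\,[V+W(2\phi+\phi^2)]=0 .$$

The left side is a smooth map from $(\phi,V_0,\theta)\in H^2\times\mathbb R^2$ to $L^2$. At $\phi=0$ and $V_0=0$, its derivative in $\phi$ is the invertible operator $-\frac12\nabla^2+2W$. The implicit function theorem gives a smooth family of solutions for small $|V_0|$, uniformly in $\theta$.

These solutions are strictly positive, because $H^2\subset L^\infty$. They are stationary points of a convex functional of $\rho$, and so they are the ground states. Expanding their energy gives

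$$E=\int Vd\mathbf r-\tfrac12\big\langle V,(W-\tfrac14\nabla^2)^{-1}V\big\rangle+V_0^3\,\mathcal R(V_0,\theta),$$

with $\mathcal R$ smooth. By reflection symmetry, $\partial_\theta\mathcal R$ vanishes at $\theta=0$ and $\pi/2$. Hence $|\partial_\theta\mathcal R|\le C\sin2\theta$. The quadratic term is a negative multiple of $V_0^2J(\theta)$, and Eq. (15) follows.

## Appendix C: Derivation of Eq. (17)

In this appendix, spatial integrals, gradients, and norms refer to $\mathbf x$. The kinetic energy per $\ell^3$ is $\frac12\sum_ia_i^{-2}\|\partial_i\psi\|^2$. Constants may depend on $V_0$ and $\varepsilon_{dd}$.

Let $E_\infty$ be the energy (6) evaluated at $\kappa=1/\alpha$. It does not depend on shape or orientation. We have to minimize $\Delta=(E-E_\infty)/\ell^3$. Define

$$T(s)=\begin{cases}Bs,&V_0<\alpha,\\ Bs\ln(1/s),&V_0>\alpha.\end{cases}$$

*Dipolar cost.* Integrate $\partial_\kappa E_{\rm TF}=-\frac12\ell^3\|f\|^2$ from $\kappa$ to $1/\alpha$. In this range $f\ge\min(V,\alpha)$, so

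$$
(E_{\rm TF}-E_\infty)/\ell^3\ge A\mathcal N, \tag{C1}
$$

with asymptotic equality as $\mathcal N\to0$.

Let $q=a_2/a_3$, so that $1\le q\le\lambda^2$. Equation (10) gives

$$
\mathcal N(\mathbf u)=\frac1{2\lambda^2}\int_0^\infty\frac{[1+\beta\tau/(\alpha\lambda^2)]^{-3/2}}{\sqrt{(\tau+q)(\tau+1/q)}}\,d\tau=\frac{\ln(\lambda/\sqrt q)+O(1)}{\lambda^2}. \tag{C2}
$$

The estimate is uniform in $q$. The ranges $\tau<q$ and $\tau>\lambda^2$ contribute $O(1)$ to the integral. Between them, the integrand is $\tau^{-1}[1+O(q/\tau)+O(\tau/\lambda^2)]$. Keeping only $\tau<\lambda^2$ also shows that $\mathcal N(\mathbf u)\ge c/\lambda^2$. In the same variables,

$$
s=\ell^{-2}\lambda^{2/3}(q+q^{-1}+\lambda^{-2}). \tag{C3}
$$

*An ellipsoidal reference density.* Put $\rho_*=1-\kappa f=\max(0,1-\kappa V)$ and $\sigma=\|\rho_{\rm TF}-\rho_*\|$. Then $\sigma^2$ equals $\|f\|^2$ times the variance of $K$ in the average (5). We have

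$$0\le\frac1\alpha-K\le\min\Big[\frac1\alpha,\ \frac{\gamma}{\alpha^2}(\mathbf e\cdot\hat{\mathbf k})^2\Big].$$

The first upper bound gives $\sigma^2=O(\mathcal N)$ in general. For an aligned prolate spheroid,

$$(\mathbf e\cdot\hat{\mathbf k}_\omega)^2\le[1+\lambda^2(1-|\omega_1|)]^{-1}.$$

The mean square of the right side is at most $\lambda^{-2}$. In this case, therefore, $\sigma^2=O(\lambda^{-2})=o(\mathcal N)$ as $\lambda\to\infty$.

Now let $\mathcal N\to0$ and $s\to0$. Set $\eta=s^{1/3}$ and

$$I(\eta)=\int_{\rho_*>\eta}\frac{|\nabla\rho_*|^2}{\rho_*}\,d\mathbf x .$$

If $V_0<\alpha$, then $\rho_*$ is bounded away from zero and $I\to24B$. If $V_0>\alpha$, then $\rho_*$ vanishes linearly at $|\mathbf x|=R$, with slope $2R$, and $R^2\to\ln(V_0/\alpha)$. This gives $I=8\pi R^3\ln(1/\eta)+O(1)$. In both cases, $sI(\eta)/24$ and $sI(2\eta)/24$ equal $[1+o(1)]T(s)$.

*Upper bound.* Insert $\psi=\Phi(\rho_*)$ into Eq. (8). The middle term vanishes. The region $\rho_*>\eta$ contributes $sI(\eta)/24$ to the kinetic energy.

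The layer $0<\rho_*<\eta$ exists only for $V_0>\alpha$, and its volume is $O(\eta)$. It adds $O(s)$ to the kinetic energy and gives $\|\psi^2-\rho_*\|^2=O(\eta^3)=O(s)$. Both are $o(T)$ in this case. The last term of Eq. (8) is at most $\beta(\|\psi^2-\rho_*\|^2+\sigma^2)$. For aligned prolate spheroids with $\lambda\to\infty$ and $s\to0$, we conclude that

$$
\Delta\le[1+o(1)]\,[A\mathcal N+T(s)]. \tag{C4}
$$

*Lower bound.* Choose a smooth function $0\le\zeta\le1$ that vanishes below $1$ and equals $1$ above $2$. Set

$$\mathbf X=\zeta(\rho_*/\eta)\frac{\nabla\rho_*}{2\rho_*},\qquad U=\frac12\sum_ia_i^{-2}(\partial_iX_i+X_i^2).$$

Expanding $(\partial_i\psi-X_i\psi)^2\ge0$ and integrating by parts shows that the kinetic energy of any state is at least $-\int U\rho$. By radial symmetry in $\mathbf x$,

$$-\int U\rho_*\,d\mathbf x=\frac s{24}\int(2\zeta-\zeta^2)\frac{|\nabla\rho_*|^2}{\rho_*}\,d\mathbf x\ge\frac s{24}I(2\eta).$$

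The function $U$ is supported in $\rho_*\ge\eta$, where

$$|U|\le Cs\Big(|\nabla\rho_*|^2+\sum_i|\partial_i^2\rho_*|\Big)\rho_*^{-2}.$$

Thus $\|U\|^2=O(s^2)$ for $V_0<\alpha$, and $\|U\|^2=O(s^2\eta^{-3})=O(s)$ for $V_0>\alpha$. In both cases $\|U\|^2=o(T)$.

Drop the middle term of Eq. (8), use $W\ge\alpha$, and complete the square in $\rho-\rho_{\rm TF}$. This gives

$$\frac{E-E_{\rm TF}}{\ell^3}\ge\frac s{24}I(2\eta)-\|U\|\sigma-\frac{\|U\|^2}{2\alpha}.$$

Since $\sigma^2=O(\mathcal N)$, the last two terms are $o(T+\mathcal N)$. Together with Eq. (C1), we obtain

$$
\Delta\ge[1-o(1)]\,[A\mathcal N+T(s)] \tag{C5}
$$

for arbitrary shapes and orientations with $\mathcal N,s\to0$.

Multiplying the kinetic term by a factor below one lowers the energy. So even if $s$ is not small, Eq. (C5) holds with $s$ replaced by any $s'\le s$ that tends to zero.

*Minimization.* Taking $\lambda=\ell^{3/4}$ in Eq. (C4) shows that the optimal value is $\Delta=O(\ell^{-3/2}\ln\ell)$. By Eq. (C1), an optimal ellipsoid has $\mathcal N\to0$. Applying Eq. (C5) with $s'=\min(s,1/\ell)$ shows that eventually $s<1/\ell$. Both $\mathcal N$ and $s$ are then $O(\ell^{-3/2}\ln\ell)$.

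We have $\mathcal N\ge\mathcal N(\mathbf u)\ge c/\lambda^2$. With Eq. (C3), this confines $\lambda/\ell^{3/4}$ and $q$ between fixed powers of $\ln\ell$. Hence

$$\ln(\lambda/\sqrt q)\sim\tfrac34\ln\ell,\qquad \ln(1/s)\sim\tfrac32\ln\ell .$$

Equation (C5) becomes $\Delta\ge[1-o(1)]H(\lambda,q)$, where

$$H(\lambda,q)=\frac{3A\ln\ell}{4\lambda^2}+\frac{B_\ell\lambda^{2/3}}{\ell^2}\Big(q+\frac1q\Big).$$

Here $B_\ell=B$ for $V_0<\alpha$, and $B_\ell=\frac32B\ln\ell$ for $V_0>\alpha$.

The minimum of $H$ is at $q=1$ and $\lambda_*^{8/3}=9A\ell^2\ln\ell/(8B_\ell)$. By Eq. (C4), the aligned spheroid with $\lambda=\lambda_*$ attains this value asymptotically. For an optimal ellipsoid, therefore,

$$\frac{H(\lambda,q)}{H(\lambda_*,1)}=\frac14\Big(\frac{\lambda_*}\lambda\Big)^2+\frac38\Big(\frac\lambda{\lambda_*}\Big)^{2/3}\Big(q+\frac1q\Big)\to1 .$$

This forces $q\to1$ and $\lambda/\lambda_*\to1$, which is Eq. (17).

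Finally, along these shapes $D\to\frac15(\alpha/\beta)^{3/2}$ and $s\to0$. Equation (13) therefore applies for large $\ell$ and gives $\theta=0$ exactly.

## References

[1] T. Lahaye, C. Menotti, L. Santos, M. Lewenstein, and T. Pfau, Rep. Prog. Phys. **72**, 126401 (2009).

[2] N. Shukla, A. G. Volosniev, and J. R. Armstrong, Phys. Rev. A **110**, 053317 (2024), arXiv:2406.00217.

[3] B. Kain and H. Y. Ling, Phys. Rev. A **89**, 023612 (2014).

[4] L. A. Peña Ardila and T. Pohl, J. Phys. B **52**, 015004 (2018).

[5] A. G. Volosniev, G. Bighin, L. Santos, and L. A. Peña Ardila, SciPost Phys. **15**, 232 (2023).

[6] N. Shukla and J. R. Armstrong, *Properties of a static dipolar impurity in a 2D dipolar BEC*, arXiv:2412.19962.

[7] P. Massignan, N. Yegovtsev, and V. Gurarie, Phys. Rev. Lett. **126**, 123403 (2021).

[8] C. Eberlein, S. Giovanazzi, and D. H. J. O'Dell, Phys. Rev. A **71**, 033618 (2005).

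[9] *Hollowing transition in shell-trapped dipolar Bose-Einstein condensates*, arXiv:2612.27642.

[10] J. A. Osborn, Phys. Rev. **67**, 351 (1945).

[11] J. D. Eshelby, Proc. R. Soc. London A **241**, 376 (1957).

[12] J. A. Carrillo and R. Shu, *Minimizers of 3D anisotropic interaction energies*, arXiv:2206.14054.

[13] J. Mateu, M. G. Mora, L. Rondi, L. Scardia, and J. Verdera, *Explicit minimisers for anisotropic Coulomb energies in 3D*, arXiv:2210.06797.

[14] R. Cristoferi, M. G. Mora, and L. Scardia, *Shape optimisation for nonlocal anisotropic energies*, arXiv:2401.14485.

[15] H. Knüpfer and D. Stantejsky, *Asymptotic shape of isolated magnetic domains*, arXiv:2201.02384.

[16] E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. A **61**, 043602 (2000).
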